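\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\Res}{\mathop{\rm Res}}
\newcommand{\re}{\operatorname{Re}}

\title{Topological recursion and uncoupled BPS structures in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iwaki and Kidwai wrote the topological recursion free energies of nine double covers of $\mathbb P^1$ as sums over BPS states, and conjectured the same formula for uncoupled BPS structures of any rank. We prove it for every smooth spectral curve of genus zero, of any degree, with regular or irregular poles, and with no genericity condition on the masses. To define the BPS indices in this generality, we state the wall-crossing rules of Gaiotto--Moore--Neitzke as a cocycle condition and prove that they have an essentially unique solution. The free energies and the indices then change by matching terms under the exchange of $x$ and $y$, and a classical Katz--Arinkin algorithm reduces every curve to degree one.
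\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A spectral curve in $T^*\mathbb P^1$ has free energies $F_g$, computed by topological recursion (TR), and it is expected to have BPS indices $\Omega(\gamma)$, computed by spectral networks. Iwaki and Kidwai \cite[\S5.1]{IK} related the two for the Gauss hypergeometric curve and its eight degenerations. In \cite[\S5.2]{IK} they conjectured that their formula holds in any degree when the BPS structure is uncoupled, and noted that in degree greater than two the indices lacked a rigorous definition. For smooth curves of genus zero, where the intersection pairing vanishes, we show that:
\begin{enumerate}
\item spectral networks define a finite, integral, uncoupled BPS structure;
\item the conjectured formula holds for every $g$.
\end{enumerate}

\subsection{BPS structures}
A BPS structure \cite{Bri} is a lattice $\Gamma$ with a skew pairing, a central charge $Z:\Gamma\to\C$, and an even function $\Omega:\Gamma\to\mathbb Q$ with a support property. If $\Omega$ is finitely supported, this property says that $Z(\gamma)\ne0$ whenever $\Omega(\gamma)\neq0$. The structure is uncoupled if the pairing vanishes on the support of $\Omega$.

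For double covers, $\Omega$ counts saddle trajectories and ring domains. In higher degree, Gaiotto, Moore and Neitzke \cite{GMN} define it through the jumps of a spectral network as its phase varies. Networks of a fixed generic phase were constructed by Kuwagaki \cite{Kuw} and Casals--Nho \cite{CN}, under conditions at the poles. Horn--M\"oller \cite{HM} derived wall-crossing from networks in degree two, and Kidwai--Tahar \cite{KT} studied finite webs of cubic differentials. We treat all phases at once, in the spirit of the wall-crossing structures of Kontsevich--Soibelman \cite{KS}. This avoids any assumption that walls are in general position.

\subsection{Topological recursion}
The free energies were introduced by Eynard and Orantin \cite{EO}. They were computed for the curves of \cite{IK} in \cite{IKT}, and for two curves of degree three in \cite{Tak}. For the Weber curve $y^2=x^2/4-m$ they are
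\[
G_0(m)=\frac{m^2}{2}\log m,\qquad G_1(m)=-\frac{\log m}{12},\qquad
G_g(m)=\frac{B_{2g}}{2g(2g-2)}\,m^{2-2g}\quad(g\ge2),
\]
where $B_{2g}$ is a Bernoulli number.

The exchange of $x$ and $y$ preserves $F_g$ only up to a correction \cite{EO2}. Using the $x$--$y$ duality proved in \cite{A1}, Hock \cite{Hock} expressed this correction by residues at the poles and computed $F_g$ for several families whose dual recursion is trivial. This is the closest earlier work on the TR side, and Proposition~\ref{prop:TR} follows the same idea. Iterated exchanges were applied to the $(r,s)$ curves in \cite{CH}. We know of no earlier proof of the conjecture for a general class of curves of higher degree.

\subsection{Main result}
Smoothness is defined in Definition~\ref{def:smooth}. It asks that the curve have no singular points, including over the poles once the polar parts are removed.

\begin{thm}\label{thm:main}
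For every smooth spectral curve of genus zero, the spectral network indices of \S\ref{sec:indices} exist and form a finite, integral, uncoupled BPS structure $(\Gamma,Z,\Omega)$. For every $g\ge0$ and every half plane $\mathbb H$ whose boundary contains no BPS ray,
\begin{equation}\label{eq:main}
F_g=\sum_{\gamma\in\Gamma,\ Z(\gamma)\in\mathbb H}\Omega(\gamma)\,G_g\Bigl(\frac{Z(\gamma)}{2\pi i}\Bigr).
\end{equation}
As in \cite{IK}, this is understood modulo polynomials of degree at most two in the masses for $g=0$, and modulo terms independent of the masses for $g=1$.
\end{thm}

The proof gives a finite algorithm for $\Omega$. Turning points of simple pole type are included by a limit in Corollary~\ref{cor:pole}, so that all nine curves of \cite{IK} are covered for $g\ge2$. The formula fails for nodal curves. We do not treat positive genus; see \S\ref{sec:rem}.

\subsection{Organization}
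In \S\ref{sec:TR} we give the reduction algorithm and find how $F_g$ changes under the shear $x\mapsto x+ty$. In \S\ref{sec:BPS} we construct the spectral networks. In \S\ref{sec:comp} we find how the BPS indices change under the same shear. In \S\ref{sec:final} we prove Theorem~\ref{thm:main} and give examples.

\section{Topological recursion for smooth spectral curves of genus zero}\label{sec:TR}

\subsection{Structure of the curves}
A \emph{spectral curve} of degree $N$ is a rational map $x:\cC=\mathbb P^1\to X=\mathbb P^1$ of degree $N$ together with a meromorphic one-form $\lambda=y\,dx$ on $\cC$.

Let $p\in\cC$ and $a=x(p)$. Put $\xi=x-a$, or $\xi=1/x$ if $a=\infty$. Near $p$ write
\[
\lambda=dq+ds,\qquad q=\sum_{\kappa\in\mathbb Q_{<0}}c_\kappa\xi^\kappa+\mu\log\xi ,
\]
with $s$ holomorphic at $p$. We call $q$ the \emph{polar part}. Let $r$ be the least common denominator of its exponents, and put $w=\xi^{1/r}$ and $v=ds/dw$.

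Points over $a$ belong to the same \emph{class} $E$ if their polar parts agree for suitable choices of $w$, which we fix. The ramification, multiplicity and \emph{mass} of $E$ are
\[
r_E=r,\qquad n_E=\sum_{p\in E}\operatorname{ord}_pw,\qquad m_E=r\mu .
\]
The $N$ sheets near $a$ have polar parts $q_1,\dots,q_N$. Each of the $r_E$ conjugates of the polar part of $E$ occurs $n_E$ times among them.

\begin{dfn}\label{def:smooth}
The curve is \emph{smooth} if, for every class $E$ over every point of $X$, the function $v$ is holomorphic and $(w,v)$ embeds a neighbourhood of $E$ in $\C^2$.
\end{dfn}

Away from the poles this is ordinary smoothness in $T^*X$. At a pole it is automatic if the $q_i$ are distinct, but equal polar parts are allowed. For $y^2=Q(x)$ it says that $Q\,dx^2$ has only simple zeros and no simple poles.

Fix a nonempty finite set $P\subset X$ containing the images of the poles of $\lambda$. Classes are taken over $P$ unless we say otherwise. The \emph{turning points} are the zeros of $dw$, over all of $X$. A smooth curve is \emph{simple} if these zeros are simple and none lies over $P$.

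Let $\Gamma$ be the free abelian group on symbols $\gamma_E$, modulo $\sum n_E\gamma_E$ and torsion. Give it the zero pairing and the central charge $Z(\gamma_E)=2\pi i\,m_E$. For a simple curve, $\Gamma$ is the first homology of $\Sigma=\cC\setminus x^{-1}(P)$, with the residue cycles in each class identified.

\begin{lemm}\label{lem:mass}
A smooth curve lies in a holomorphic family of smooth curves parametrized by all nearby masses with $\sum n_Em_E=0$, in which $P$ and all $c_\kappa$ are fixed.
\end{lemm}

\begin{proof}
At each turning point replace $w=z^k$ by $z^k+u_{k-2}z^{k-2}+\dots+u_0$. This deforms the covering $x$. Since the genus is zero, each deformed cover carries a unique form $\lambda$ with the prescribed polar parts. We need $ds$ to be divisible by $dw$, which is $k-1$ equations at each turning point.

Differentiate in $u$ at the given curve. The function $\dot s|_w=\dot s|_z-v\dot w$ is holomorphic. So $\dot\lambda|_x$ is a global holomorphic form, and vanishes. Hence the remainder of $ds$ modulo $dw$ has derivative $\dot w\,dv$. As $dv\ne0$, the implicit function theorem applies. The embedding condition is open.
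\end{proof}

Smoothness is preserved by M\"obius transformations of $X$ and by \emph{twists} $\lambda\mapsto\lambda+x^*\alpha$, with $\alpha$ a rational form. We also use the \emph{swap} $(y,-x\,dy)$ and the \emph{shear}
\[
x_t=x+ty,\qquad \lambda_t=y\,dx_t=\lambda+ty\,dy .
\]
For these we assume $\infty\in P$. An \emph{end} is a class at which $x$ or $y$ has a pole. The \emph{model} of a class is the germ $(x(w),y_E(w))$, where $y_E=dq/dx$.

\begin{lemm}\label{lem:leg}
Let $(x',y')$ be obtained from a smooth curve $(x,y)$ by an element of $SL_2(\C)$. If $x'$ is nonconstant on the model of each end, then $(x',y'dx')$ is smooth and has the same ends, with the same $n_E$ and $m_E$. An end violating this hypothesis lies over $x=\infty$ and has $r_E=1$ and $m_E=0$.
\end{lemm}

\begin{proof}
If $x'$ is constant on the model, then $q$ is a polynomial in $x$. This proves the last claim. Away from the ends, smoothness says that $(x,y)$ is an embedding, which is an invariant condition. At an end consider
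\[
\psi(w,v)=\bigl(x(w),\ y_E(w)+v/x_w\bigr),\qquad x_w=dx/dw .
\]
For bounded $v$ and small $w\neq0$ this map is injective, and different ends have disjoint images. Also $\psi^*(dy\wedge dx)=dv\wedge dw$.

We may assume that $x'$ is not a multiple of $x$. Let $r=\pm r_E$ and $e$ be the orders in $w$ of the leading nonconstant terms of $x$ and $x'$ on the model. Then $r+e\le0$. Indeed, for finite $a$ the function $y_E$ has a pole of order at least $r$, and for $a=\infty$ all exponents of $x'$ are at most $-r$.

Thus $v/x_w$ has order $1-r>e$. Consequently $w'=(x'-a')^{1/e}=w(c+O(w))$ is holomorphic in $(w,v)$, for suitable constants $a'$ and $c\neq0$. Write $y'dx'=f(w',v)\,dw'$. Its exterior derivative is $dv\wedge dw$, so $\partial_vf$ is holomorphic and equals $1/c$ at $w=0$. Hence
\[
y'dx'=dq'(w')+v'dw',
\]
where the polar part $q'$ is independent of $v$ and $(w,v)\mapsto(w',v')$ is an embedding near $w=0$. Injectivity of $\psi$ shows that $q'$ has $|e|$ distinct conjugates, and disjointness shows that distinct ends stay distinct. The masses agree because $y'dx'-y\,dx$ is exact.
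\end{proof}

\subsection{Reduction of the degree}
The next proposition adapts the algorithm of Katz \cite{Katz} and Arinkin \cite{Ari} for rigid connections, and its two cases are Arinkin's.

\begin{prop}\label{prop:katz}
Consider the family of Lemma~\ref{lem:mass}, with $N\ge2$. For masses outside finitely many hyperplanes, a sequence of M\"obius transformations, twists, and swaps satisfying the hypothesis of Lemma~\ref{lem:leg} lowers the degree. At each step the punctures and the $c_\kappa$ are independent of the original masses, and the new masses are integral linear forms in them.
\end{prop}

\begin{proof}
For polar parts $q\neq q'$ let $\ell(q,q')\ge1$ be the pole order of $d(q-q')/d\xi$ in $\xi$. Put $\ell(q,q)=1-1/r$. These numbers are unchanged by twists.

The product $\prod_{i\ne j}(\lambda_i-\lambda_j)$ over pairs of sheets has a divisor of degree $-2N(N-1)$ on $X$. A pair with different polar parts contributes $-\ell(q_i,q_j)$. By smoothness, the pairs with equal polar parts in a class $E$, over any point of $X$, contribute
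\[
(n_E-|E|)-n_E(n_E-1)(r_E-1)=(n_Er_E-|E|)-n_E^2(r_E-1).
\]
The Riemann--Hurwitz formula gives $\sum(n_Er_E-|E|)=2N-2$. Therefore
\[
\sum_{a\in P}\sum_{i,j}\ell(q_i,q_j)=2N^2-2 .
\]
At each $a\in P$ choose $q_a$ among the $q_i$ to minimize $\Delta_a=\sum_j\ell(q_a,q_j)$, and let $E_a$ be its class. Then $\sum_a\Delta_a<2N$.

Let $\bar\ell(q,E)$ be the mean of $\ell(q,\cdot)$ over the conjugates in $E$. If $q$ is ramified, then $\bar\ell(q,E)\ge1$ for every $E$, because distinct conjugates of $q$ have $\ell\ge1+1/r$. So a ramified $q_a$ has $\Delta_a\ge N$, and at most one $q_a$ is ramified.

\emph{Case 1: no $q_a$ is ramified.} Choose the coordinate so that $\infty$ is neither in $P$ nor a branch value. Twist so that every $q_a$ becomes $0$, by a form with at most a simple pole at $\infty$. Then $\deg y=\sum\Delta_a<2N$. On every sheet over $\infty$ we have $y=\mu/x+O(x^{-2})$, where $\mu=-\sum m_{E_a}$. Counting zeros of $y$ shows that $\mu\ne0$.

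Now swap, twist by $\mu\,dy/y$, and swap again. The new projection is $\mu/y-x$. Its poles are the zeros of $y$ at finite $x$, so its degree is $\deg y-N<N$.

The first swap is allowed since $\mu\neq0$. An end obstructing the second comes from a class $E\ne E_a$ over some $a$ at which $y_E$ has a simple pole. Its mass is $m_E+\sum_{a'\ne a}m_{E_{a'}}$. This form omits $m_{E_a}$, so it is generically nonzero on $\sum n_Em_E=0$.

\emph{Case 2: one $q_a$ is ramified.} Move that point to $\infty$. Twist so that all other $q_a$ vanish and $\kappa=\ell(0,q_\infty)$ has denominator $b\ge2$. Then
\[
\deg y=\sum_{a\ne\infty}\Delta_a+\sum_j\max\bigl(0,\ell(0,q_j)-2\bigr),
\]
where the last sum is over the sheets at $\infty$. We claim that $\bar\ell(q_\infty,E)\ge\ell(0,q)-1$ for every class $E$ over $\infty$, with polar part $q$. Together with $\bar\ell\ge1$, this gives $\deg y\le\sum_a\Delta_a-N<N$.

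If $\ell(0,q)\ne\kappa$ the claim is clear. In any class, at most a fraction $1/b$ of the conjugates share the leading term of $q_\infty$. These have $\ell\ge1/2$, and the others have $\ell\ge\kappa$. Hence
\[
\bar\ell(q_\infty,E)\ge\beta:=\kappa-(\kappa-\tfrac12)/b\qquad\text{for all }E,
\]
and $\Delta_\infty<2N$ forces $\beta<2$. For $b=2$ this gives $\kappa<7/2$, so $\kappa\le5/2$. For $b\ge3$ it gives $\kappa<3$. In both cases $\beta\ge\kappa-1$, which proves the claim.

So the swap lowers the degree. An obstructing end $E$ would be unramified, with mass $m_E+\sum_{a\ne\infty}m_{E_a}$. This form omits $m_{E_\infty}$ and is generically nonzero.
\end{proof}

\subsection{Correlators and free energies}
For a simple curve, let $W_{g,n}$ be the Eynard--Orantin correlators \cite{EO}, normalized as in \cite[\S2.1]{IK}. Thus $W_{0,1}=\lambda$, $W_{0,2}=dz_1dz_2/(z_1-z_2)^2$, and residues are taken at the turning points.

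Let $\partial$ be a constant vector field on the space of masses. Put $\eta=\partial\lambda|_x$ and, locally, $\phi=\partial s|_w$. The form $\eta$ has only simple poles, all over $P$. Summing over turning points, we have
\begin{equation}\label{eq:F}
\begin{gathered}
(2-2g)F_g=\sum\Res s\,W_{g,1}\quad(g\ge2),\\
\partial F_1=\sum\Res\phi\,W_{1,1},\qquad
\partial^3F_0=-\sum\Res\frac{(d\phi)^3}{dw\,dv}.
\end{gathered}
\end{equation}
The first line is the definition. The second consists of the variational formulas of \cite{EO}, which specify $F_0$ and $F_1$ up to the ambiguities in Theorem~\ref{thm:main}. Write $D_gF_g$ for the left sides of \eqref{eq:F}.

We use the following facts on $x$--$y$ duality, from \cite{A1}, \cite[\S\S2--4]{A2} and \cite{A3}. Let $x,Y$ be meromorphic functions on a possibly noncompact Riemann surface. There is a universal differential-algebraic transformation $W\mapsto W^\vee$ of systems of symmetric multidifferentials, inverted by exchanging $x$ and $Y$, with these properties.
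\begin{itemize}
\item[(D1)] At a point where $dx$ and $dY$ are regular and nonzero, or where $\operatorname{ord}dx+\operatorname{ord}dY\le-2$, the system $W$ is regular if and only if $W^\vee$ is.
\item[(D2)] At a simple zero of $dx$ where $dY$ is regular and nonzero, $W$ satisfies the linear and quadratic loop equations if and only if $W^\vee$ is regular.
\item[(D3)] These loop equations hold if and only if each $W_{g,n}$ has the same principal part as a certain universal differential expression in the preceding correlators. That expression divides only by $dx$ and $dY$.
\item[(D4)] For $g\ge1$ we have $W_{g,1}+W_{g,1}^\vee=dh_g$, where
\begin{align*}
h_g&=[\hbar^{2g}]\sum_{k\ge2}(-\partial_Y)^{k-2}\Bigl(\frac{dx}{dY}\,[u^k]e^{\mathcal T}\Bigr),\\
\mathcal T&=u\bigl(\mathcal S(u\hbar\partial_x)-1\bigr)Y
+\sum_{(g',n)\ne(0,1)}\frac{\hbar^{2g'-2+n}}{n!}
\prod_{i=1}^n\Bigl(u\hbar\,\mathcal S(u\hbar\partial_{x_i})\frac1{dx_i}\Bigr)\widetilde W_{g',n}\Big|_{z_i=z}.
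\end{align*}
Here $\mathcal S(u)=(e^{u/2}-e^{-u/2})/u$, and the tilde subtracts $dx_1dx_2/(x_1-x_2)^2$ from $W_{0,2}$.
\end{itemize}

A smooth curve that is not simple can be \emph{unfolded} near each turning point by
\begin{equation}\label{eq:unfold}
(w,s)\longmapsto(w+\sigma v,\ s+\sigma v^2/2),
\end{equation}
keeping $x$ and $q$ as functions of $w$. For small $\sigma\ne0$ the new germs are simple. Apply (D3) with $(w,v)$ in place of $(x,Y)$, and write the recursion as an integral around each cluster of turning points. This shows that the correlators and the sums \eqref{eq:F} are holomorphic in families of germs. We define them by their values at $\sigma=0$. For turning points not over $P$ this is the Bouchard--Eynard recursion \cite[\S5]{A2}. The free energies are unchanged by twists, M\"obius transformations and $\lambda\mapsto-\lambda$.

\subsection{Free energy of the sheared curve}
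Let $\cP$ be the set of classes over finite values of $x$ at which $\lambda$ has a simple pole. They have $r_E=1$ and $m_E\ne0$.

\begin{prop}\label{prop:TR}
For a smooth curve and all but finitely many $t$,
\[
F_g(x_t,\lambda_t)=F_g(x,\lambda)+\sum_{E\in\cP}n_EG_g(m_E).
\]
For $g=0,1$ this holds after applying $D_g$, with $\partial$ varying the masses of the ends.
\end{prop}

\begin{proof}
Put $Y=y+x/t$. Up to twists and scaling of the base, the two curves are $(x,Y\,dx)$ and $(Y,-x\,dY)$. They have the same form $\eta=\partial y\,dx-\partial x\,dy$.

For generic $t$ the zeros of $dY$ away from the ends are simple. At a point of an end, with local coordinate $z$, we have $dx\sim z^{r-1}dz$ and $Y\sim z^{-e}$, where $e\ge1$ and $d:=e-r\ge0$.

Suppose first that the curve is simple. Then $d=0$ exactly on $\cP$, where $r=e=1$. By (D1) and (D2), $W^\vee$ is the system of correlators of $(Y,x\,dY)$. Define
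\[
\Xi_0=\frac{\eta^3}{dx\,dY},\qquad \Xi_1=h_1\eta,\qquad
\Xi_g=h_gY\,dx-\frac{YQ_g}{dY}\quad(g\ge2),
\]
where $2Q_g=W^\vee_{g-1,2}(z,z)+\sum_{0<k<g}W^\vee_{k,1}W^\vee_{g-k,1}$.

Integration by parts shows that the residues of $\Xi_g$ at the turning points of $x$ sum to $-D_gF_g(x,\lambda)$. Those at the zeros of $dY$ sum to $D_gF_g(x_t,\lambda_t)$. For $g\ge2$ the latter uses $Y\,dx=d(xY)-x\,dY$ and the consequence $\Res Y(xW^\vee_{g,1}+Q_g/dY)=0$ of the loop equations.

It remains to examine the ends. There $YQ_g/dY$ is holomorphic and $\Xi_0=O(z^{d-1})\,dz$. Give $z$ weight $1$ and $u$ weight $e$, so that $u\hbar\partial_x$ has weight $d$. The terms of $\mathcal T$ are of two kinds.
\begin{itemize}
\item A term from $Y$ or $\widetilde W_{0,2}$ containing $\hbar^j$ has $j\ge2$ and weight at least $jd$.
\item A term from a stable correlator containing $u^j$ has weight greater than $jd$.
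\end{itemize}
A product of such terms contributes to $h_g$ only if it has degree $2g$ in $\hbar$ and degree at least $2$ in $u$. Its contribution has order at least its weight minus $d$.

If $d>0$, it follows that $h_1=O(z^d)$ and that $h_g=O(z^{d+1})$ for $g\ge2$. Since $Y\,dx$ has a pole of order $d+1$, the form $\Xi_g$ has no residue. If $d=0$, then $h_g$ is holomorphic and its value involves only the leading term $m_E/(x-a)$ of $Y$. The residue is then a universal function of $m_E$ and $\partial m_E$.

The example $x=z$, $Y=z+m/z$ identifies this function as $-D_gG_g(m_E)$, since $x$ is unramified and the dual curve is a twist of the Weber curve. The residue theorem now proves the proposition for simple curves.

In general, take small discs around the points of the ends and the zeros of $dx\,dY$. Unfold by \eqref{eq:unfold}, keeping $\phi$ fixed in $\eta=\partial m_E\,dw/w+d\phi$. For small $\sigma\ne0$ the turning points of both projections are simple and avoid the poles. The computation above is local, so it evaluates the integral of $\Xi_g$ over the boundary circles.

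The forms $W^\vee$ are now defined only on the discs. By (D1)--(D3), their principal parts are still given by the contour integrals in the coordinates $(w',v')$ of $(Y,x\,dY)$. Let $\sigma\to0$. Everything converges near the circles, and at $\sigma=0$ the forms are global. Hence $W^\vee$ is again the dual system of correlators, and the total integral of $\Xi_g$ is zero.
\end{proof}

\section{BPS structures and spectral networks}\label{sec:BPS}

We need to unfold a curve near one point without moving the rest, so we relax holomorphicity. A \emph{soft curve} is a $C^\infty$ branched covering $x:\cC\to X$ with a closed complex one-form $\lambda$ on $\Sigma$, such that:
\begin{itemize}
\item near $x^{-1}(P)$ and the critical points of $x$, the pair is meromorphic and satisfies Definition~\ref{def:smooth};
\item for distinct $z,z'\in\Sigma$ in one fibre, the real-linear map $\lambda(z)-\lambda(z'):T_xX\to\C$ is invertible.
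\end{itemize}
A smooth curve is soft. Multiplying a small $\sigma\ne0$ in \eqref{eq:unfold} by a cutoff function turns it into a simple soft curve. Until Lemma~\ref{lem:inv}, curves are simple and soft.

\subsection{Local models}
We work on $M=X\times S^1$, where $\vartheta\in S^1$ is the phase. The ring $\cO=\C[\Gamma]$ has basis $T^\gamma$, with \emph{valuation} $\nu(T^\gamma)=\re(e^{-i\vartheta}Z(\gamma))$. The valuation of a combination of basis vectors is always the least valuation that occurs.

Let $S$ be a primitive of $\lambda$ on the $\Gamma$-cover of $\Sigma$. The fibres of this cover are bases of a rank one local system of $\cO$-modules, with $\nu=\re(e^{-i\vartheta}S)$. Away from the turning points, tensor it with the sign local system of $\sqrt{e^{i\vartheta}dz/dx}$, where $z$ is a global coordinate on $\cC$. Call the result $\cL$. The local summands of $x_*\cL$ are the \emph{sheets}.

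Near a turning point $p$, the two branches of $S$ differ by $\zeta^{3/2}$, for a coordinate $\zeta$ on a disc $D\subset X$. The set $\re(e^{-i\vartheta}\zeta^{3/2})\ne0$ consists of three sectors. Let $\mathbb V$ be the local system on $D\times S^1$ spanned by vectors $e_1,e_2,e_3$, one for each sector, with $e_1+e_2+e_3=0$.

On two adjacent sectors and the ray between them use the basis $e_k,e_{k+1}$. Assign $e_k$ to the sheet of larger valuation in sector $k$. Two such bases differ by a triangular matrix with diagonal entries $\pm1$. These signs have monodromy $-1$ around $p$ and around $S^1$, as in $\cL$. So the bases give \emph{splittings}, that is, local isomorphisms from the \emph{Airy block} $\mathbb V\otimes\cO$ to the sum of two sheets.

Two splittings differ by a unipotent matrix whose off-diagonal entry has valuation $|\re(e^{-i\vartheta}\zeta^{3/2})|$. They therefore induce the same valuation on the block, and it extends continuously over $\zeta=0$.

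A \emph{chart} is an open set $U\subset M$ with a direct sum $V_U$ of sheets and Airy blocks accounting for the whole fibre. An \emph{elementary map} between charts is a direct sum of identities, splittings and their inverses. Let $\cA=\operatorname{End}_{\cO}V_U$ with the induced valuation.

Over $a\in P$, a germ of $\cA$ is by definition a single-valued endomorphism on the punctured disc whose entries between sheets with different polar parts vanish. Its valuation extends continuously to $a$. We write $\cA_{>R}$ for the subsheaf where $\nu>R$.

\subsection{Definition of networks}
\begin{dfn}
A \emph{network of depth $R>0$} is a finite cover of $M$ by charts, with transition maps that are locally an elementary map times a section of $1+\cA_{>0}$. The transition maps are taken modulo $\cA_{>R}$ and must satisfy the cocycle condition. Networks are identified under refinement and gauge transformations in $1+\cA_{>0}$.
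\end{dfn}

\begin{rem}\label{rem:GMN}
This definition restates the rules of \cite[\S\S5--6]{GMN}. There, parallel transport is diagonal away from the spectral network and acquires a unipotent factor across each $\mathcal S$-wall. At a $\mathcal K$-wall, a path $b$ on $\Sigma$ acquires the factor $\prod_\gamma(1-T^\gamma)^{\langle b,L(\gamma)\rangle}$, where the cycle $L(\gamma)$ is the weighted lift of the finite webs of charge $\gamma$.

In genus zero $L(\gamma)$ bounds a two-chain on $\cC$, so this jump is conjugation by a diagonal matrix. All these factors lie in $1+\cA_{>0}$, and the three walls at a turning point form the Airy block. Homotopy invariance and the $\mathcal K$-wall formula are the cocycle condition. Thus, whenever the algorithm of \cite{GMN} can be carried out, its truncation at mass $R$ is a network of depth $R$.
\end{rem}

\subsection{Existence and uniqueness}
\begin{thm}\label{thm:net}
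For every $R>0$ there is a network of depth $R$. It is unique up to multiplication by a cocycle on $S^1$ with values in the scalars $1+\cO_{>0}$.
\end{thm}

Around each branch value outside $P$ choose small round discs $D_0\Subset D_1\Subset D_2$, with $D_1$ much smaller than $D_2$. Use Airy blocks over $D_2$ and sheets outside $\overline D_0$. Glue them by splittings, switching near the bisector of each sector. For small $\epsilon>0$ this is a network of depth $\epsilon$, which we call \emph{basic}.

Let $0<R<R'\le R+\epsilon$. The basic network glues the sheaves $\cA_{>R}/\cA_{>R'}$ to a sheaf $\cE$ on $M$. Put $\cO'=\cO_{>R}/\cO_{>R'}$. Each monomial of $\cO'$ is supported on an open arc, on two half-open arcs, or nowhere, so $H^0(S^1,\cO')=0$.

\begin{lemm}\label{lem:coh}
If $\epsilon$ is small enough, independently of $R$, then $H^2(M,\cE)=0$ and the map $H^1(S^1,\cO')\to H^1(M,\cE)$ is onto.
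\end{lemm}

\begin{proof}
We repeatedly use that a half-open interval has no compactly supported cohomology. Let $X_1$ be the complement of the discs $D_1$. Outside the discs $\overline D_0$, the sheaf $\cE$ is the sum of its diagonal and off-diagonal parts. Take a class in $H^k(M,\cE)$, with $k=1$ or $2$.

\emph{Step 1: its off-diagonal part vanishes on $X_1\times S^1$.} The off-diagonal matrix units, with all their monomials, form a surface $\mathcal Y$ over $X\setminus\bigcup\overline D_0$. Over $P$ we include only pairs with equal polar parts. The difference of primitives is a local diffeomorphism $\mathcal Y\to\C$. The induced flat metric is complete towards the omitted points over $P$, since different polar parts differ at least logarithmically.

The off-diagonal part is the direct image, with proper supports, of a rank one local system on $\{R<\nu\le R'\}\subset\mathcal Y\times S^1$. This set is foliated by straight segments of direction $e^{i\vartheta}$ and length at most $\epsilon$. Let $K$ be the union of the segments whose closures meet the preimage of $X_1$. For small $\epsilon$ they stay away from $\overline D_0$ and have full length. So $K$ is a closed subset that is a bundle of half-open intervals. Restriction to $X_1\times S^1$ factors through its compactly supported cohomology, which is zero.

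\emph{Step 2: the diagonal part.} Put $\cC_1=x^{-1}(X_1)$, a sphere with holes. The diagonal part of the class lies in
\[
H^k(\cC_1\times S^1,\cO')=H^{k-1}(\cC_1,\C)\otimes H^1(S^1,\cO').
\]
For $k=1$ it is a scalar class, which we subtract. For $k=2$ it is determined by its periods on the boundary circles, because the genus is zero. Each circle belongs to one sheet or Airy block over some $D_1$. Its period is that of the trace of this block. The trace extends over the disc, so the period is zero.

The class now comes from the groups $H^k_c(D_1\times S^1,\cE)$. We show that these map to zero in $H^k_c(D_2\times S^1,\cE)$. Over $D_2$, the sheaf $\cE$ is a direct sum over monomials and ordered pairs of summands of $V_U$. Each term is $H_{>R}/H_{>R'}$ for a local system $H$ of finite rank over $\C$.

\emph{Step 3: different summands.} Since $D_2$ is small, there is a constant vector field, depending continuously on $\vartheta$, along which all valuations on $H$ increase at rate at least one. Let $\mathcal K$ be the subsheaf generated by the sections over $D_1$ and their forward continuations. For small $\epsilon$ it is supported inside $D_2$.

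On each flow line $\mathcal K$ is described by two increasing filtrations of $H$. A basis adapted to both writes it as a sum of constant sheaves on half-open intervals. Thus $H^*_c(\mathcal K)=0$, and our map factors through this group.

\emph{Step 4: equal summands.} The scalar part has $H^k_c=H^{k-2}(S^1,\cO')=0$. There remains $\mathfrak s=\mathfrak{sl}(\mathbb V)$. Fix $\vartheta$ and a round $\zeta$-disc $D$, and let $\nu_D=\sup_D|\zeta|^{3/2}$. We claim that
\[
H^j_c(D,\mathfrak s_{>c})=
\begin{cases}\mathfrak{sl}(\mathbb V)&\text{if $j=2$ and $c<\nu_D$,}\\ 0&\text{otherwise,}\end{cases}
\]
compatibly with inclusion into $\mathfrak s$.

For $c\ge0$, the sheaf $\mathfrak s_{>c}$ consists of three lines supported on three open cells, which are empty if $c\ge\nu_D$. The lines are spanned by the nilpotents killing $e_1,e_2,e_3$, and these form a basis of $\mathfrak{sl}(\mathbb V)$. For $c<0$, the quotient $\mathfrak s/\mathfrak s_{>c}$ consists of three lines on half-open cells, so it is acyclic. This proves the claim.

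Hence $\mathfrak s_{>c}/\mathfrak s_{>c'}$ has cohomology only in degree two, and only if $c<\nu_D\le c'$. Choose $\zeta$-discs $D_1\subset D\subset D^+\subset D_2$ with $\nu_{D^+}>\nu_D+\epsilon$. For each $\vartheta$ the cohomology vanishes on $D$ or on $D^+$. By the Leray spectral sequence over $S^1$, the map from $D\times S^1$ to $D^+\times S^1$ is zero in degrees at most two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:net}]
Any network is locally isomorphic to the basic one. On overlaps the local isomorphisms differ by sections of $1+\cA_{>0}$. By compactness, the two networks agree at some positive depth.

Now increase the depth from $R$ to $R'\le R+\min(R,\epsilon)$. The group $(1+\cA_{>R})/(1+\cA_{>R'})$ is abelian, and conjugation on it depends only on the network at depth $R'-R$. By induction that network is basic up to scalars. So the obstruction to lifting lies in $H^2(M,\cE)$, and two lifts differ by an element of $H^1(M,\cE)$. Apply Lemma~\ref{lem:coh}, noting that scalar cocycles on $S^1$ lift to every depth. Any depth is reached in finitely many steps.
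\end{proof}

\subsection{BPS indices}\label{sec:indices}
Let $E$ be a class over $a$. Restrict a network to $\{a\}\times S^1$ and take its determinant on the $n_E$ sheets with one of the polar parts of $E$. The logarithm is a class in $H^1(S^1,\cO_{>0}/\cO_{>R})$. Once $S^1$ is oriented, this group has basis $T^\gamma$ with $0<|Z(\gamma)|\le R$. Write the class as
\[
\sum_\gamma\omega_E(\gamma)\log(1-T^\gamma),\qquad\text{and put}\qquad
L(\gamma)=\sum_E\omega_E(\gamma)\,\gamma_E\in\Gamma\otimes\C .
\]
Set $L(\gamma)=0$ if $Z(\gamma)=0$. A scalar cocycle changes $L(\gamma)$ by a multiple of $\sum n_E\gamma_E=0$. So $L(\gamma)$ depends only on the curve, for any $R\ge|Z(\gamma)|$.

In Remark~\ref{rem:GMN}, $\omega_E(\gamma)$ is the total multiplicity of the two-chain at $E$, so $L(\gamma)$ is the homology class of the cycle used there. Following \cite[\S6.4]{GMN}, the \emph{BPS index} is the number defined by
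\[
L(\gamma)=\Omega(\gamma)\,\gamma .
\]
That $L(\gamma)$ is proportional to $\gamma$ is part of Theorem~\ref{thm:main}. Until it is proved we use the finite sums
\[
\overline\Omega(c)=\frac1c\sum_{Z(\gamma)=c}Z\bigl(L(\gamma)\bigr),\qquad c\in\C^* .
\]
They can be computed with monomials $T^c$, $c\in\C$, in place of $T^\gamma$. The proof of Theorem~\ref{thm:net} is the same for these coefficients.

A \emph{family} of soft curves is $C^1$-continuous, is holomorphic in the parameters near $x^{-1}(P)$ and the turning points, and has constant $P$, classes, $r_E$ and $n_E$.

\begin{lemm}\label{lem:inv}
The invariant $L(\gamma)$ extends uniquely to soft curves that are not simple so as to be locally constant in families. The function $\overline\Omega$ is independent of $P$ and invariant under M\"obius transformations and twists.
\end{lemm}

\begin{proof}
After shrinking its cover, a network is given by finitely many sections on compact sets. Its defining conditions are strict inequalities on valuations. So the same transition maps define a network of slightly smaller depth for all nearby simple curves. The determinants are unchanged, and a monomial with $Z(\gamma)=0$ does not occur in their logarithms. Hence $L(\gamma)$ is locally constant on simple curves.

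In an arbitrary family, add the unfolding parameter $\sigma$. The members that are not simple then form a proper analytic subset, whose complement is locally connected. This defines the extension. Two choices of unfolding lie in a common family and give the same value.

Enlarging $P$ adds only classes of mass zero. M\"obius transformations and twists change neither $\cA$ nor the $\omega_E$. A twist by $\alpha$ adds $r_E\Res_a\alpha$ to $m_E$. The sum of $r_E\omega_E(c)$ over the classes above $a$ comes from the determinant of the whole network, so it is independent of $a$. Since $\sum_a\Res_a\alpha=0$, the function $\overline\Omega$ is unchanged.
\end{proof}

\section{Computation of the BPS spectrum}\label{sec:comp}

\subsection{The Weber curve}
Up to a twist, the Weber curve is $x=z+m/z$, $\lambda=(m/z)\,dx$. Its classes are $z=0$ and $z=\infty$, and $Z(\gamma_0)=2\pi i\,m$.

\begin{lemm}\label{lem:web}
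For one orientation of $S^1$, the difference $\omega_0(\gamma)-\omega_\infty(\gamma)$ equals $\pm1$ for $\gamma=\pm\gamma_0$ and vanishes otherwise. Thus $\Omega(\pm\gamma_0)=1$.
\end{lemm}

\begin{proof}
For a phase $\vartheta'\ne\arg Z(\pm\gamma_0)$, the Stokes graph consists of six trajectories running to infinity \cite[\S4.1]{IK}. Glue the sheets across each one by continuing the change of splitting at its turning point. The off-diagonal entry has valuation $|S_+-S_-|\cos(\vartheta-\vartheta')$, so this gives a network for $\vartheta$ near $\vartheta'$. These networks glue by moving the walls and, at the two remaining phases, by the classical jump formula for a saddle (\cite[\S7.1]{GMN}, \cite{IN}). We compute that jump in our conventions.

The four directions at infinity give flat sections $f_1,\dots,f_4$, two of which form the basis in each Stokes region. At infinity, $f_1,f_3$ belong to one class and $f_2,f_4$ to the other. The determinants $f_i\wedge f_{i+1}$ and, say, $f_1\wedge f_3$ are monomials. By the Pl\"ucker relation, $f_2\wedge f_4$ is a monomial times $1\pm T^{\gamma}$, with $\gamma=\pm\gamma_0$. The sign is minus, since $f_2\wedge f_4=0$ forces a sheet at infinity to have trivial monodromy.

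Moving walls preserves the $f_i$. At the phase $\arg Z(\gamma)$ the graph flips and $f_2\wedge f_4$ becomes the monomial. So $f_1,f_3$ are multiplied by $(1-T^\gamma)^{1/2}$ and $f_2,f_4$ by its inverse. This gives $L(\gamma)=\pm\gamma$. Rotating $m$ to $-m$ yields an isomorphic curve with the two classes exchanged, so the sign is the same at both phases.
\end{proof}

We fix this orientation from now on. It is the convention that a saddle counts $+1$. Write $\chi_m$ for the indicator function of $\{\pm2\pi i\,m\}$.

\subsection{BPS spectrum of the sheared curve}
\begin{prop}\label{prop:BPS}
For a smooth curve and all but finitely many $t$,
\[
\overline\Omega(x_t,\lambda_t)=\overline\Omega(x,\lambda)+\sum_{E\in\cP}n_E\,\chi_{m_E}.
\]
\end{prop}

\begin{proof}
Unfold the curve with a cutoff. In the unfolding discs define $y$ through the map $\psi$ of Lemma~\ref{lem:leg}, and put $\lambda_t=\lambda+ty\,dy$. For all small $\sigma$ and small $t\ne0$ this is a soft curve. On the holomorphic part this follows from the proof of Lemma~\ref{lem:leg}. A point of a cutoff annulus shares its fibre only with points near its old fibre and points where $y$ is large, so the condition holds there too.

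By Lemma~\ref{lem:inv} it therefore suffices to take a simple soft curve, fix $R$, and compare the two sides on $|c|\le R-1$ for sufficiently small $t$. By Theorem~\ref{thm:net} we may use any network on the sheared curve. We build one, with monomials $T^c$, from a network of depth $R$ for $(x,\lambda)$.

\emph{Step 1: the old network near $P$.} Over a small disc around $a\in P$, we may take the network to be pulled back from $\{a\}\times S^1$. It is then a direct sum over classes. The $n_E$ branches of a class have primitives $q(w)+s_j(w)$, for $|w|<\rho$. Its summand is the local system of the model tensored with $\C^{n_E}$. It is glued by a cocycle $g_E$ of matrices independent of $w$, in which the $j$-th basis vector is weighted by $\re(e^{-i\vartheta}s_j(0))$.

\emph{Step 2: the sheared model.} We construct a network $k_E$ of depth $R$ on the sheets of the sheared model, trivial for $|w|>\rho/2$. There are three cases.
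\begin{itemize}
\item If $dy_E/dx$ is bounded, there are no turning points for small $t$. Take $k_E$ trivial.
\item If $dy_E/dx\sim c_0w^{-k}$ with $k>0$ and $E\notin\cP$, then $q$ has a pole of some order $d>0$. Put $w=t^{1/k}u$. The turning points tend to the simple roots of $1+c_0u^{-k}$, and $\lambda_t$ scales like $t^{-d/k}$. On the boundaries of small fixed $u$-discs around these roots, $|S_+-S_-|\to\infty$. So the basic network has depth $R$ for small $t$. Take it as $k_E$. It is trivial near $w=0$.
\item If $E\in\cP$, put $w=\sqrt t\,u$. Then $x_t=a+\sqrt t\,(u+m_E/u)$ and $\lambda_t=(m_E/u)\,d(u+m_E/u)$. This is a Weber curve independent of $t$. Take its network, normalized by a scalar to be trivial near $u=\infty$. Near $w=0$ it is the scalar cocycle of Lemma~\ref{lem:web}.
\end{itemize}
The transition maps of $k_E\otimes g_E$ are elementary maps times sections of $1+\cA_{>\epsilon}$, with $\epsilon>0$ independent of $\rho$ and $t$.

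\emph{Step 3: passing to the actual branches.} Put $\tilde s_j=s_j-s_j(0)$, and for $0\le\tau\le1$ put
\[
y^\tau=y_E+\tau\,\frac{d\tilde s_j}{dx},\qquad x_t^\tau=x+ty^\tau,\qquad
S^\tau=q+s_j(0)+\tau\tilde s_j+\frac t2(y^\tau)^2 .
\]
This joins the sheared model to the sheared $j$-th branch. In the first case above no turning points appear. In the other two, the added term is of higher order in $w$ than $y_E$. So the rescaled limit and the number of turning points are independent of $\tau$. For small $t$, the sheets, Airy blocks and splittings used in $k_E$ therefore continue along the whole interpolation. At fixed $x_t^\tau$,
\[
\partial_\tau S^\tau=\partial_\tau S^\tau|_w-y^\tau\,\partial_\tau x_t^\tau|_w=\tilde s_j .
\]
Thus valuations of endomorphisms change by at most $2\max_j\sup|\tilde s_j|$, uniformly up to $w=0$. Choose $\rho$ so that this is less than $\min(\epsilon,1)$. Then $k_E\otimes g_E$ is a network of depth $R-1$ on the sheared branches of $E$.

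\emph{Step 4: gluing.} Outside the discs $|w|<\rho/2$, the sheared curve converges uniformly to the original one. For small $t$ the old transition maps therefore remain valid there, to depth $R-1$. On the overlaps they equal $1\otimes g_E$. The direct sum of the pieces is a network on the sheared curve.

Its determinant at an end $E$ is $\det g_E$ times the $n_E$-th power of $k_E|_{w=0}$. The masses of the ends are unchanged, and all other classes have mass zero. Lemma~\ref{lem:web} now gives the formula.
\end{proof}

\section{Free energy and BPS spectrum}\label{sec:final}

\subsection{Formula for the free energy}
Suppose the swap of a smooth curve satisfies the hypothesis of Lemma~\ref{lem:leg}, and let $\cP^\vee$ be the set $\cP$ of the swapped curve. The shear of $(x,\lambda)$ by $t$ and the shear of $(y,-x\,dy)$ by $-1/t$ differ by a twist and a scaling of the base. Propositions~\ref{prop:TR} and~\ref{prop:BPS} therefore give
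\begin{equation}\label{eq:swap}
\begin{aligned}
F_g(x,\lambda)-F_g(y,-x\,dy)&=\sum_{E\in\cP^\vee}n_EG_g(m_E)-\sum_{E\in\cP}n_EG_g(m_E),\\
\overline\Omega(x,\lambda)-\overline\Omega(y,-x\,dy)&=\sum_{E\in\cP^\vee}n_E\,\chi_{m_E}-\sum_{E\in\cP}n_E\,\chi_{m_E}.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $N$. For $N=1$ there are no turning points and the trivial cocycle is a network, so both sides vanish.

Let $N\ge2$, and let $U$ be a small ball of masses as in Lemma~\ref{lem:mass}. By Lemma~\ref{lem:inv}, each $L(\gamma)$ is constant on $U$. Choose a ball $U'\subset U$ avoiding the hyperplanes of Proposition~\ref{prop:katz}. On $U'$, lower the degree, and apply \eqref{eq:swap} and the induction hypothesis.

Every central charge that occurs is $2\pi i$ times an integral linear form in the masses $m$. So it equals $Z_m(\gamma)$ for some $\gamma\in\Gamma$. We obtain an even, finitely supported function $\Omega:\Gamma\to\mathbb Z$ such that, on $U'$, formula \eqref{eq:main} holds and
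\[
\overline\Omega(c)=\sum_{Z_m(\gamma)=c}\Omega(\gamma).
\]
For a dense set of $m\in U'$ the map $Z_m$ is injective, and there this reads $Z_m(L(\gamma))=\Omega(\gamma)Z_m(\gamma)$. Hence $L(\gamma)=\Omega(\gamma)\gamma$, so $\Omega$ is the BPS index throughout $U$.

If $Z_m(\gamma)=0$ for some $m\in U$, then $L(\gamma)=0$. This proves the support property. It also shows that both sides of \eqref{eq:main}, after applying $D_g$, are holomorphic on $U$. They agree on $U'$, hence at the given curve.
\end{proof}

\subsection{Turning points of simple pole type}
Now allow a curve to be smooth except at points where $x-a$ has a double zero and $y$ has a simple pole, with $a$ finite. We require $(x-a)y^2$ to take distinct values at such points over the same $a$.

\begin{cor}\label{cor:pole}
Such a curve is a limit of smooth curves in which these points carry small masses. Formula \eqref{eq:main} holds for $g\ge2$ with the indices of those smooth curves, omitting the classes whose central charge tends to zero.
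\end{cor}

\begin{proof}
For the projection $y$, these points over $a$ form a class of mass zero with coordinates $(w,v)=(1/y,(x-a)y^2)$. By the local argument of Lemma~\ref{lem:leg}, the sheared curve is smooth. Deforming its masses and undoing the shear gives the smooth curves.

Proposition~\ref{prop:TR} holds for the given curve with the same proof. Indeed, the Eynard--Orantin recursion at these points also makes $W^\vee$ regular \cite[\S5 and Lemma~3.5]{A2}, and $YQ_g/dY$ is holomorphic there. Apply Theorem~\ref{thm:main} to the sheared curve and Proposition~\ref{prop:BPS} to the deformed curves.
\end{proof}

The numbers $F_g$, $g\ge2$, determine the even, finitely supported function $\overline\Omega$. So for all nine curves of \cite{IK} our indices agree with theirs, including the values $2$ and $4$ that they assign to saddles ending at simple poles.

\subsection{Higher degree examples}
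\subsubsection{The $(1,4)$ and $(2,3)$ curves}
The conjecture was tested numerically in \cite[\S5.3]{IK} on
\[
3y^3+2ty^2+xy-m=0\quad(m\ne0),\qquad 4y^3-2xy^2+2my-t=0\quad(t\ne0).
\]
In both cases $y$ has degree one and $\cP$ is empty. For the first curve, $x\,dy$ has a simple pole at $y=0$ with residue $m$. So \eqref{eq:swap} gives $\overline\Omega=\chi_m$ and $F_g=G_g(m)$. For the second that pole is double, so $\Omega=0$ and $F_g=0$. This proves the spectra observed there.

\subsubsection{Generalized hypergeometric curves}
Let $H_{p,q}$ be the curve
\[
x=\frac{\prod_{i\le p}(z-\alpha_i)}{\prod_{j\le q}(z-\beta_j)},\qquad \lambda=z\,\frac{dx}{x}.
\]
The curve $H_{N,N}$ is smooth when the $2N$ parameters are distinct and $\mu=\sum\alpha_i-\sum\beta_j\ne0$.

Twisting by $-\alpha_p\,dx/x$ and swapping gives $H_{p-1,q}$, up to a twist and an inversion of the base. Up to sign, the masses in $\cP^\vee$ are $\alpha_p-\beta_j$. Those in $\cP$ are $\alpha_p-\alpha_i$ for $i<p$, together with $\mu$ when $p=q=N$. Remove the $\alpha_i$ in this way, then invert $x$ and remove the $\beta_j$. The result is
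\[
F_g(H_{N,N})=\sum_{i,j}G_g(\alpha_i-\beta_j)
-\sum_{i<j}\bigl(G_g(\alpha_i-\alpha_j)+G_g(\beta_i-\beta_j)\bigr)-G_g(\mu).
\]
For $N\ge2$ the spectral network thus has, up to sign, $N^2$ classes of index $1$ and $N(N-1)+1$ classes of index $-1$. For $N=2$ these are the four saddles and three ring domains of \cite{IK}.

\subsection{The hypotheses}\label{sec:rem}
Smoothness cannot be dropped. The nodal curve $x=z^2-2u$, $y=z^3-3uz$ has no nonzero periods, so the right side of \eqref{eq:main} is empty for any definition of $\Omega$. It is the Painlev\'e~I curve, whose $F_2$ is a nonzero multiple of $u^{-5}$ \cite{EO}.

In positive genus, $F_g$ depends on a choice of $W_{0,2}$ that the conjecture does not specify. We expect the BPS structure of a smooth curve of positive genus over $\mathbb P^1$ always to be coupled, so that the conjecture makes no claim there. We have not proved this.

\begin{thebibliography}{99}
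\bibitem{A1} A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian and S.~Shadrin, \emph{A universal formula for the $x-y$ swap in topological recursion}, arXiv:2212.00320.
\bibitem{A2} A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian and S.~Shadrin, \emph{Degenerate and irregular topological recursion}, Comm. Math. Phys. \textbf{406} (2025), 94.
\bibitem{A3} A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian and S.~Shadrin, \emph{Symplectic duality via log topological recursion}, arXiv:2405.10720.
\bibitem{Ari} D.~Arinkin, \emph{Rigid irregular connections on $\mathbb P^1$}, Compos. Math. \textbf{146} (2010), 1323--1338.
\bibitem{Bri} T.~Bridgeland, \emph{Riemann--Hilbert problems from Donaldson--Thomas theory}, Invent. Math. \textbf{216} (2019), 69--124.
\bibitem{CN} R.~Casals and Y.~J.~Nho, \emph{Spectral networks and Betti Lagrangians}, arXiv:2504.08144.
\bibitem{CH} N.~K.~Chidambaram and A.~Hock, \emph{Bouchard--Eynard topological recursion: $x$-$y$ duality and integrability}, arXiv:2612.39573.
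\bibitem{EO} B.~Eynard and N.~Orantin, \emph{Invariants of algebraic curves and topological expansion}, Commun. Number Theory Phys. \textbf{1} (2007), 347--452.
\bibitem{EO2} B.~Eynard and N.~Orantin, \emph{About the $x$-$y$ symmetry of the $F_g$ algebraic invariants}, arXiv:1311.4993.
\bibitem{GMN} D.~Gaiotto, G.~W.~Moore and A.~Neitzke, \emph{Spectral networks}, Ann. Henri Poincar\'e \textbf{14} (2013), 1643--1731.
\bibitem{Hock} A.~Hock, \emph{Symplectic (non-)invariance of the free energy in topological recursion}, arXiv:2502.18115.
\bibitem{HM} J.~Horn and M.~M\"oller, \emph{Wall-crossing formulas via spectral networks}, arXiv:2508.07727.
\bibitem{IK} K.~Iwaki and O.~Kidwai, \emph{Topological recursion and uncoupled BPS structures I: BPS spectrum and free energies}, Adv. Math. \textbf{398} (2022), 108191.
\bibitem{IKT} K.~Iwaki, T.~Koike and Y.~Takei, \emph{Voros coefficients for the hypergeometric differential equations and Eynard--Orantin's topological recursion}, Parts I and II, arXiv:1805.10945 and arXiv:1810.02946.
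\bibitem{IN} K.~Iwaki and T.~Nakanishi, \emph{Exact WKB analysis and cluster algebras}, J. Phys. A \textbf{47} (2014), 474009.
\bibitem{Katz} N.~M.~Katz, \emph{Rigid local systems}, Ann. of Math. Stud. 139, Princeton University Press, 1996.
\bibitem{KT} O.~Kidwai and G.~Tahar, \emph{Spectral networks, finite webs, and the $T_3$ cubic differential}, arXiv:2610.23752.
\bibitem{KS} M.~Kontsevich and Y.~Soibelman, \emph{Wall-crossing structures in Donaldson--Thomas invariants, integrable systems and mirror symmetry}, arXiv:1303.3253.
\bibitem{Kuw} T.~Kuwagaki, \emph{On the generic existence of WKB spectral networks/Stokes graphs}, arXiv:2408.05399.
\bibitem{Tak} Y.~Takei, \emph{Voros coefficients and the topological recursion for a class of the hypergeometric differential equations associated with the degeneration of the 2-dimensional Garnier system}, arXiv:2005.08957.
\end{thebibliography}

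\end{document}
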